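\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathfrak p}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{The Dixmier-Moeglin equivalence for Kumjian-Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field and let $\Lambda$ be a finitely aligned $k$-graph. We stratify the prime spectrum of the Kumjian-Pask algebra $\KP_K(\Lambda)$ by spectra of Laurent polynomial rings, and we determine its rational and its locally closed primes. We also determine its primitive ideals, and so decide when the Dixmier-Moeglin equivalence holds, in each of these cases:
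\begin{enumerate}
\item $\Lambda$ has finitely many vertices;
\item $K$ is uncountable;
\item $k=1$, or $k=2$ and $\Lambda$ is row-finite without sources.
\end{enumerate}
For graphs with finitely many vertices the equivalence always holds over an uncountable field, but over every countable field it fails for a $2$-graph with one vertex and three edges. The criterion for primitivity that covers the three cases is shown to fail for some infinite graphs of each rank $k\ge3$.
\end{abstract}

\section{Introduction}

The simple modules of a noncommutative algebra can rarely be listed, but their annihilators often can. The model for such a description is the theorem of Dixmier and Moeglin on enveloping algebras, which recognizes the primitive ideals among the primes by a topological test and also by an algebraic one. A prime ideal $P$ of a $K$-algebra $A$ is \emph{locally closed} if it differs from the intersection of the primes that properly contain it. It is \emph{rational} if the extended centroid of $A/P$ is algebraic over $K$. One says that $A$ satisfies the \emph{Dixmier-Moeglin equivalence} if its primitive, rational and locally closed primes coincide. Goodearl and Letzter \cite{GL} established the equivalence for many quantum algebras by stratifying the prime spectrum, and Lorenz \cite{Lor} developed stratification for non-noetherian algebras over algebraically closed fields.

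Abrams, Bell and Rangaswamy \cite{ABR} proved the equivalence for the Leavitt path algebra $L_K(E)$ of a finite graph, over any field. For arbitrary graphs, Rangaswamy \cite{R1,R2} described the primitive and the locally closed primes, showed that locally closed primes are rational, and gave examples where the converse fails. The higher-rank analogues of Leavitt path algebras are the Kumjian-Pask algebras \cite{ACHR,CP}. Here the closest work is that of Nguyen \cite{Ng}, on strongly aperiodic row-finite graphs with finitely many vertices and no sources, and on their split pullbacks. She finds the prime and the locally closed ideals over a commutative ring. The primitive ideals are obtained there for certain coefficient rings, and for the pullbacks over uncountable fields.

We make no aperiodicity assumption. Our results are stated in terms of the boundary paths of $\Lambda$, two of which lie in the same orbit if they have a common shift. A \emph{tail} is an irreducible closed invariant set $Y$ of boundary paths. It has a group of periods $H_Y\le\Z^k$, and it is \emph{periodic} if $H_Y\ne0$. We shall see that the primes of $\KP_K(\Lambda)$ are parametrized as $P(Y,\p)$, with $Y$ a tail and $\p\in\Spec K[H_Y]$. The direct generalization of the theorem of \cite{ABR} is the following.

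\begin{thm}\label{finite}
Let $\Lambda$ be a finitely aligned $k$-graph with finitely many vertices, let $K$ be a field, and let $P=P(Y,\p)$ be a prime ideal of $\KP_K(\Lambda)$. Then $P$ is rational if and only if it is locally closed, and in that case it is primitive. If $P$ is not rational, then it is primitive if and only if $K$ is countable and $Y$ has no isolated point.

Thus the Dixmier-Moeglin equivalence holds if and only if $K$ is uncountable or every periodic tail has an isolated point.
\end{thm}

When $k=1$ every periodic tail has an isolated point, which explains why the field plays no role in \cite{ABR}. In rank two it does: for countable $K$ the algebra $L_K(1,2)[t^{\pm1}]$ is primitive (Example \ref{rose}).

Infinite graphs require two more notions, both defined precisely in \S\ref{KP}. A tail is \emph{locally minimal} if it has a smallest nonempty open invariant subset. A \emph{horseshoe} is a compact set of points with dense orbit that can be moved into two disjoint parts of itself.

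\begin{thm}\label{main}
Let $\Lambda$ be a finitely aligned $k$-graph, let $K$ be a field, and let $P=P(Y,\p)$ be a prime ideal of $\KP_K(\Lambda)$.
\begin{enumerate}
\item[(a)] $P$ is rational if and only if $\p$ is maximal, and then $P$ is primitive.
\item[(b)] $P$ is locally closed if and only if $\p$ is maximal and $Y$ is locally minimal.
\item[(c)] Suppose that $P$ is not rational. If $K$ is countable and $Y$ contains a horseshoe, then $P$ is primitive. The converse holds if $K$ is uncountable, if $\Lambda^0$ is finite, if $k=1$, or if $k=2$ and $\Lambda$ is row-finite without sources.
\item[(d)] For each $k\ge3$, and each $K$ algebraic over its prime field, the converse in (c) fails for some row-finite $k$-graph without sources.
\end{enumerate}
In the four cases listed in (c), the Dixmier-Moeglin equivalence therefore holds if and only if every tail is locally minimal and, when $K$ is countable, no periodic tail contains a horseshoe.
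\end{thm}

Outside these four cases we do not have a complete description of the non-rational primitive ideals. Higher-rank graphs are countable by definition, but in rank one we can drop this restriction.

\begin{thm}\label{rankone}
Let $E$ be an arbitrary directed graph and $K$ a field. Every primitive ideal of $L_K(E)$ is rational, and $L_K(E)$ satisfies the Dixmier-Moeglin equivalence if and only if every tail is locally minimal.
\end{thm}

Our main tool is Steinberg's algebra of an ample groupoid \cite{St1}, and we prove the stratification for a large class of groupoids over any commutative ring. Its form is modelled on the description of $\Spec L_K(E)$ in \cite{APS} and on the primitive spectra of $C^*$-algebras found in \cite{CKSS,CN}, where the groups $H_Y$ also appear. The compression argument of Lemma \ref{compress} is the usual one for uniqueness theorems, and the link between primitivity and dense orbits is due to Steinberg \cite{St2}. To prove primitivity we produce a proper left ideal comaximal with all nonzero ideals, as Formanek \cite{For} did for group rings of free products and as was done for graphs in \cite{ABR2}. Horseshoes are a version of the paradoxical compact sets of \cite{KMR}.

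Section \ref{KP} contains the background on graphs and groupoids, and \S\ref{Mart} the facts we need about the extended centroid. In \S\ref{Strat} we stratify the prime spectrum. The three theorems are proved in \S\ref{DM}.

\section{Kumjian-Pask algebras}\label{KP}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Its morphisms are called paths, and $\Lambda^0$ is its set of vertices. A \emph{loop} at $w$ is a path with range and source $w$. The graph is \emph{finitely aligned} if any two paths have finitely many minimal common extensions. It is \emph{row-finite without sources} if, for each $n$, each vertex is the range of a finite nonzero number of paths of degree $n$; such a graph is finitely aligned.

Let $\Lambda$ be finitely aligned. A possibly infinite path $x$ has a degree $d(x)\in(\N\cup\{\infty\})^k$. For $n\le d(x)$ it has a vertex $x(n)$, an initial segment of degree $n$, and a shift $\sigma^nx$. Let $Z(\lambda)$ be the set of paths with initial segment $\lambda$. These sets and their complements generate a locally compact Hausdorff topology in which each $Z(\lambda)$ is compact. The \emph{boundary paths} form a closed subspace $\partial\Lambda$, which is stable under shifting and under prefixing finite paths \cite{FMY,CP}. If $\Lambda$ is row-finite without sources, they are the paths of degree $(\infty,\dots,\infty)$. The groupoid
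\[
G_\Lambda=\{(x,m-n,y): x,y\in\partial\Lambda,\ \sigma^mx=\sigma^ny\}
\]
is second countable, Hausdorff and ample; here $(x,n,y)$ has range $x$ and source $y$. The sets
\[
Z(\lambda,\mu)=\{(\lambda z,d(\lambda)-d(\mu),\mu z)\}
\]
are compact open bisections, and their restrictions to compact open sets of units form a basis. In the row-finite case without sources they form a basis themselves.

Let $R$ be a commutative ring with identity and $G$ a Hausdorff ample groupoid with unit space $X$. The Steinberg algebra $RG$ consists of the locally constant, compactly supported functions $G\to R$ under convolution. It is spanned by the characteristic functions $1_U$ of compact open bisections, and $1_U1_{U'}=1_{UU'}$. We use two standard facts. If $Y\subseteq X$ is closed and invariant, then restriction $RG\to R(G|_Y)$ is onto, with kernel generated by the $1_W$ with $W\subseteq X\setminus Y$ compact open. If $V\subseteq X$ is compact open, then $1_V(RG)1_V=R(G|_V)$.

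Clark and Pangalela \cite{CP} proved that $\KP_R(\Lambda)\cong RG_\Lambda$, and the reader may take this as the definition of $\KP_R(\Lambda)$. In the same way $L_R(E)$ is the algebra of the boundary path groupoid of $E$, for a graph $E$ of any cardinality \cite{Rig}. All these groupoids have the following property, which is our standing assumption on $G$:
\[
\text{there is a continuous homomorphism $c:G\to\Z^k$ that is injective on each isotropy group.}
\]
An arrow $g$ is then determined by the triple $(r(g),c(g),s(g))$, and we write it as such.

\begin{defn}
A \emph{tail} is a nonempty closed invariant set $Y\subseteq X$ in which any two nonempty relatively open invariant subsets meet. It is \emph{locally minimal} if it has a smallest nonempty relatively open invariant subset. A \emph{horseshoe} in $Y$ is a nonempty compact set $Q\subseteq Y$, all of whose points have orbits dense in $Y$, together with compact open bisections $S_0,S_1$ of $G|_Y$ that are defined on $Q$ and map it onto disjoint subsets $S_0Q$, $S_1Q$ of $Q$.
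\end{defn}

Every orbit closure is a tail. Conversely, a tail has a dense orbit if it is locally minimal, and also, by Baire's theorem, if $G$ is second countable.

\section{The Martindale ring of quotients}\label{Mart}

The \emph{extended centroid} $C(A)$ of a prime ring $A$ is the center of its Martindale ring of quotients. It is a field. Its elements are the bimodule maps $I\to A$ defined on nonzero ideals, where two maps are identified if they agree on a nonzero ideal \cite[\S2.3]{BMM}. Throughout, primitive means left primitive. The next lemma is known (see \cite{LRS,AB}); it will let us work in a corner.

\begin{lem}\label{corner}
Let $e$ be an idempotent of an algebra $A$. Then $P\mapsto ePe$ is a homeomorphism from the open set $\{P:e\notin P\}$ of $\Spec A$ onto $\Spec eAe$. The ideal $P$ is primitive, or locally closed, if and only if $ePe$ is, and $C(A/P)\cong C(eAe/ePe)$.
\end{lem}

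\begin{proof}
The homeomorphism is standard, and being locally closed is a local property. A prime ring is primitive if and only if a given nonzero corner is \cite[Theorem 1]{LRS}. For the last claim we may assume $P=0$. Restriction gives a homomorphism of fields $C(A)\to C(eAe)$. Given a bimodule map $\varphi:J\to eAe$, define $\psi:AJA\to A$ by $\psi(\sum a_ij_ib_i)=\sum a_i\varphi(j_i)b_i$. If $\sum a_ij_ib_i=0$, then $ea(\sum a_i\varphi(j_i)b_i)be=\varphi(0)=0$ for all $a,b\in A$. As $A$ is prime, $\psi$ is well defined, and it restricts to $\varphi$.
\end{proof}

\section{Stratification}\label{Strat}

Fix a tail $Y$; open sets of units are now taken relative to $Y$. For $y\in Y$, let $H_y$ be the group of those $n\in\Z^k$ for which $(y,n,y)$ lies in the interior of the isotropy of $G|_Y$. For each $n$, the set $\{y:n\in H_y\}$ is open and invariant.

\begin{lem}
There is a largest group $H=H_Y$ among the $H_y$, and $Y^\circ=\{y:H_y=H\}$ is open and invariant.
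\end{lem}

\begin{proof}
Subgroups of $\Z^k$ are finitely generated. So we may choose $H$ maximal among the $H_y$, and each set $\{y:H_y\supseteq H_z\}$ is open and invariant. One such set is $Y^\circ$. Every other one meets $Y^\circ$, so $H_z\subseteq H$ for all $z$.
\end{proof}

Choose a nonempty compact open set $V\subseteq Y^\circ$ and put $B=R(G|_V)$. The letters $W,W'$ will denote nonempty compact open subsets of $V$. For $h\in H$, the set $N_h=\{(y,h,y):y\in V\}$ is a compact open bisection, and the union $N$ of the $N_h$ is the interior of the isotropy of $G|_V$. The elements $u_h=1_{N_h}$ are central and make $B$ an $R[H]$-algebra.

Let $T\ni0$ be a set of coset representatives for $H$ in $\Z^k$, and put $G_T=G|_V\cap c^{-1}(T)$. The map $c$ grades $B$, and multiplication by $u_h$ is a bijection from degree $n$ to degree $n+h$. Hence $B\cong C_c(G_T,R[H])$ as an $R[H]$-module, where $C_c$ denotes locally constant functions of compact support. For $\p\in\Spec R[H]$ put
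\[
D=R[H]/\p,\qquad F=\Frac D,\qquad B_\p=B/\p B\cong C_c(G_T,D).
\]
In particular, $B_\p$ is torsion-free over its central subring $D$.

\begin{lem}\label{compress}
\begin{enumerate}
\item[(a)] Given $a\in B_\p$ and $W$, there is $W'\subseteq W$ with $1_{W'}a1_{W'}\in D1_{W'}$.
\item[(b)] Every nonzero ideal of $B_\p$ contains some $f1_W$ with $0\ne f\in D$.
\item[(c)] An ideal containing $f1_W$ contains $f1_{W'}$ whenever the orbit of each point of $W'$ meets $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a compact open bisection disjoint from $N$. Then every $W$ contains a $W'$ with $W'UW'=\emptyset$. This is clear if $W\not\subseteq s(U)$. Otherwise the open set $UW$ is not contained in the isotropy, so $U$ moves some point of $W$, and a small neighborhood of that point will do. By repeating this we can treat finitely many $U$ at once.

Write $a=\sum f_i1_{U_i}$, with $f_i\in D$ and with disjoint nonempty compact open bisections $U_i\subseteq G_T$, each contained in $V$ or disjoint from it. Since $G_T\cap N=V$, the first paragraph removes the terms of the second kind, and shrinking $W'$ once more gives (a).

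If $a\ne0$, we may assume $f_1\ne0$. Two arrows of $G_T$ that differ by an element of $N$ are equal, so $U_1^{-1}U_i\cap N=\emptyset$ for $i>1$. Hence $1_W1_{U_1^{-1}}a1_W=f_11_W$ for some $W\subseteq s(U_1)$, which proves (b).

For (c), partition $W'$ into finitely many sets $r(U)$ with $s(U)\subseteq W$, and note that $f1_{r(U)}=1_U(f1_W)1_{U^{-1}}$.
\end{proof}

The \emph{stratum} $\Spec_Y(RG)$ is the set of primes $P$ such that, for compact open $O\subseteq X$, we have $1_O\in P$ if and only if $O\cap Y=\emptyset$.

\begin{thm}[Stratification]\label{strat}
The space $\Spec RG$ is the disjoint union of the strata $\Spec_Y(RG)$ over all tails $Y$. For each $Y$ there is a homeomorphism $\p\mapsto P(Y,\p)$ from $\Spec R[H_Y]$ onto $\Spec_Y(RG)$, and
\[
C\big(RG/P(Y,\p)\big)\cong\Frac\big(R[H_Y]/\p\big).
\]
The ideal $P(Y,\p)$ is primitive, or locally closed, if and only if the zero ideal of $B_\p$ is.
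\end{thm}

\begin{proof}
Let $P$ be prime. The union of the compact open sets $O\subseteq X$ with $1_O\in P$ is open and invariant. Let $Y$ be its complement, which is nonempty as $P$ is proper. Then $P$ contains the kernel of $RG\to R(G|_Y)$. If $O$ and $O'$ meet $Y$, then $1_O(RG)1_{O'}\not\subseteq P$, so an arrow of $G|_Y$ joins them. Thus $Y$ is a tail, and it is the unique tail with $P\in\Spec_Y(RG)$.

Every nonempty open subset of $Y$ is joined to $V$ by an arrow. So passing to $R(G|_Y)$ and applying Lemma \ref{corner} with $e=1_V$ identifies $\Spec_Y(RG)$ with the set of primes of $B$ that contain no $1_W$. We claim that these are the ideals $\p B$.

By Lemma \ref{compress}(b), two nonzero ideals of $B_\p$ contain nonzero elements $f1_W$ and $f'1_{W'}$. Since $Y$ is a tail, part (c) lets us take $W=W'$, and then the product $ff'1_W$ is nonzero. So $\p B$ is prime, and it contains no $1_W$. Conversely, let $P'$ be a prime of $B$ containing no $1_W$, and let $\p=P'\cap R[H]$. This is prime because $R[H]$ is central. If $P'\ne\p B$, then $P'/\p B$ contains some $f1_W\ne0$. As $f$ is central and nonzero modulo $P'$, we get $1_W\in P'$, a contradiction.

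Let $P(Y,\p)$ be the prime corresponding to $\p B$. It does not change when $V$ is enlarged inside $Y^\circ$, so it is independent of $V$. An element of $B\cong C_c(G_T,R[H])$ lies in $\p B$ exactly when its values lie in $\p$. Hence the parametrization is a homeomorphism.

By Lemma \ref{corner}, it remains to show that the inclusion $F\subseteq C(B_\p)$ is an equality. Let $\varphi:I\to B_\p$ be a bimodule map, and take $0\ne f1_W\in I$. By Lemma \ref{compress}(a) there are $W'\subseteq W$ and $f'\in D$ with
\[
\varphi(f1_{W'})=1_{W'}\varphi(f1_W)1_{W'}=f'1_{W'}.
\]
Then $f\varphi-f'$ vanishes on the nonzero ideal generated by $f1_{W'}$, so $\varphi=f'/f$.
\end{proof}

\begin{prop}\label{lc}
The ideal $P(Y,\p)$ is locally closed if and only if $Y$ is locally minimal and $\p$ is locally closed in $\Spec R[H_Y]$.
\end{prop}

\begin{proof}
Assume both conditions, and choose $V$ inside the smallest nonempty open invariant subset of $Y$. By Lemma \ref{compress}(b) and (c), every nonzero prime of $B_\p$ meets $D$ in a nonzero prime. All nonzero primes of $D$ have a nonzero element in common, so $P(Y,\p)$ is locally closed.

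Conversely, suppose that $f1_W\ne0$ lies in all nonzero primes of $B_\p$. Among these are the ideals $\mathfrak qB_\p$ with $0\neq\mathfrak q\in\Spec D$. So $f$ lies in every such $\mathfrak q$, and $\p$ is locally closed.

Let $O\subseteq Y$ be nonempty, open and invariant, and suppose that $y\in W\setminus O$. Choose $W'\subseteq O\cap V$. Viewed as functions on $G_T$, the elements of the ideal generated by $1_{W'}$ vanish at $y$. This ideal therefore misses the multiplicative set $\{f^n1_W:n\ge1\}$, and it extends to a nonzero prime that misses it too. This is a contradiction. Hence every such $O$ contains $W$, and $Y$ is locally minimal.
\end{proof}

\section{The Dixmier-Moeglin equivalence}\label{DM}

We keep the notation of \S\ref{Strat} and turn to primitivity. The \emph{support} of an element $m$ of a $B_\p$-module is the set of $y\in V$ such that $1_Wm\ne0$ for all $W\ni y$. It is compact, and since $V$ is compact it is nonempty when $m\ne0$.

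\begin{prop}\label{prim}
Let $P=P(Y,\p)$.
\begin{enumerate}
\item[(a)] If $P$ is primitive, then the support of any element of a faithful simple $B_\p$-module consists of points with orbit dense in $Y$. If moreover $G$ is second countable, then $F$ is a countably generated $D$-module.
\item[(b)] If $Y$ has a dense orbit and $D$ is a field, then $P$ is primitive.
\item[(c)] If $Y$ has an isolated point, then $P$ is primitive if and only if $D$ is a field.
\item[(d)] If $Y$ contains a horseshoe and $F$ is a countably generated $D$-module, then $P$ is primitive.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $M$ be faithful and simple, and let $m\in M$. For each $W$ we have $M=B_\p1_WM$, so $m=\sum1_{U_i}1_Wm_i$. The support of $m$ then lies in $\bigcup r(U_iW)$. Thus the orbit of each point of the support meets every $W$, and it is dense because $Y$ is a tail. Nonzero elements of $D$ act bijectively on $M$. So $M$ is an $F$-vector space, and $F$ is a quotient of the $D$-module $M$. If $G$ is second countable, then $B_\p$, and hence $M$, is countably generated over $D$.

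(c) An isolated point $y$ lies in $Y^\circ$, and the choice $V=\{y\}$ gives $B_\p=D$.

For (b) and (d) it is enough to find a nonzero element $\xi$ of some $B_\p$-module such that
\begin{equation}\label{comax}
\xi\in I\xi\quad\text{for every nonzero ideal $I$ of $B_\p$.}
\end{equation}
Indeed, a maximal left ideal containing the annihilator of $\xi$ then contains no nonzero ideal.

For $y\in V$, let $\mathcal N_y$ be the space of \emph{all} $F$-valued functions $\xi$ on the arrows of $G|_V$ with source $y$ that satisfy
\[
\xi(x,n+h,y)=\bar u_h^{-1}\xi(x,n,y)\qquad(h\in H),
\]
where $\bar u_h$ is the image of $u_h$ in $D$. The algebra $B$ acts on $\mathcal N_y$ by convolution, and $u_h$ acts as the scalar $\bar u_h$. So $\mathcal N_y$ is a $B_\p$-module. Let $\delta\in\mathcal N_y$ take the value $\bar u_h^{-1}$ at $(y,h,y)$ for $h\in H$, and vanish elsewhere.

(b) Take $y\in V$ with dense orbit. By Lemma \ref{compress}, each nonzero ideal contains some $1_W$ with $y\in W$. So $\xi=\delta$ satisfies \eqref{comax}.

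(d) Let $(Q,S_0,S_1)$ be a horseshoe. Points with dense orbit lie in $Y^\circ$, so we may choose $V\supseteq Q$. After shrinking the $S_i$, we may assume that they lie in $G|_V$ and have disjoint ranges. Put $e_i=1_{S_i}$ and $e_i^*=1_{S_i^{-1}}$, and for $n\ge0$ put
\[
\theta_n=e_0^ne_1,\qquad\theta_n^*=e_1^*(e_0^*)^n.
\]
Choose $y$ in the intersection of the decreasing compact sets $S_0^nQ$. Say that $\xi\in\mathcal N_y$ \emph{lives on $Q$} if it vanishes at all arrows whose range is outside $Q$. For such $\xi$, the element $e_i\xi$ lives on $Q$ and $e_i^*e_i\xi=\xi$. Also $e_0^*e_1=e_1^*e_0=0$. Therefore
\[
\theta_n^*\theta_n\xi=\xi,\qquad\theta_n^*\theta_j\xi=0\quad(j\ne n),\qquad\theta_n^*\delta=0,
\]
where the last equation holds because $y\in S_0^{n+1}Q$.

Taking products of denominators of generators of $F$, we find nonzero $f_0,f_1,\ldots\in D$ such that every nonzero element of $D$ divides some $f_n$. Define
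\[
\xi=\sum_{l\ge0}\ \sum_{n_1,\dots,n_l\ge0}(f_{n_1}\cdots f_{n_l})^{-1}\,\theta_{n_1}\cdots\theta_{n_l}\delta .
\]
The sets $S_0^nS_1Q$ are pairwise disjoint and do not contain $y$. Hence the terms of this sum live on distinct single points of $Q$. So $\xi$ is a well-defined nonzero element of $\mathcal N_y$ that lives on $Q$, and $f_n\theta_n^*\xi=\xi$ for all $n$.

Let $I$ be a nonzero ideal. The points of the compact set $Q$ have dense orbits, so by Lemma \ref{compress} the ideal $I$ contains $f_n1_W$ for some $n$ and some $W\supseteq Q$. Then $\xi=\theta_n^*f_n1_W\xi\in I\xi$.
\end{proof}

Suppose now that $R=K$ is a field. By the Nullstellensatz, $\p$ is maximal if and only if it is locally closed, and also if and only if $F$ is algebraic over $K$. If $\p$ is not maximal, then $F$ is countably generated over $D$ exactly when $K$ is countable. Indeed, $\dim_KD$ is countable, while for transcendental $t\in F$ the elements $(t-\lambda)^{-1}$, $\lambda\in K$, are linearly independent. Combining this with the results above gives the following.

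\begin{cor}\label{field}
Let $P=P(Y,\p)$ be a prime ideal of $KG$.
\begin{enumerate}
\item[(a)] $P$ is rational if and only if $\p$ is maximal.
\item[(b)] $P$ is locally closed if and only if it is rational and $Y$ is locally minimal.
\item[(c)] If $P$ is rational, then it is primitive if and only if $Y$ has a dense orbit.
\item[(d)] If $P$ is not rational, then it is primitive when $K$ is countable and $Y$ contains a horseshoe. It is not primitive when $Y$ has an isolated point, or when $K$ is uncountable and $G$ is second countable.
\end{enumerate}
In particular, $KG$ satisfies the Dixmier-Moeglin equivalence if and only if every tail is locally minimal and every primitive ideal is rational.
\end{cor}

\begin{proof}[Proof of Theorem \ref{rankone}]
If $H_Y=0$, then the only prime in the stratum of $Y$ is rational. If $H_Y\ne0$, then the isotropy of $G|_Y$ contains a nonempty open set of arrows $(\mu z,n,\nu z)$, with $\mu,\nu$ fixed paths of different lengths. The equation $\mu z=\nu z$ has at most one solution $z$, so $Y$ has an isolated point. Now apply Corollary \ref{field}.
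\end{proof}

To find horseshoes in higher rank we look for recurrent vertices. For $J\subseteq\{1,\dots,k\}$, regard $\N^J$ as a subset of $\N^k$. A \emph{$(J,w)$-path} is a boundary path $x$ whose degree is $\infty$ in the coordinates in $J$ and $0$ in the others, and which has $x(0)=w$ and $x(n)=w$ for a cofinal set of $n\in\N^J$.

\begin{lem}\label{rec}
Let $x$ be a $(J,w)$-path and let $Y$ be the closure of its orbit.
\begin{enumerate}
\item[(a)] Every $(J,w)$-path has orbit closure $Y$.
\item[(b)] If there are two distinct loops at $w$ of the same degree in $\N^J$, then $Y$ contains a horseshoe.
\item[(c)] If there are not, then $x$ is the only $(J,w)$-path. If in addition $\Lambda$ is row-finite without sources, then $x$ is isolated in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_1,\mu_2,\dots$ be loops at $w$, each an initial segment of the next, whose degrees are cofinal in $\N^J$. Let $z$ be the path they determine. A given finite path is, for large $j$, an initial segment of $\mu_jx$ if and only if it is one of $z$. So $\mu_jx\to z$, and $z$ is a $(J,w)$-path in $Y$. Every $(J,w)$-path arises in this way, and (a) follows by symmetry.

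(b) Let $\alpha\ne\beta$ be the two loops. After appending to both an initial loop of $x$, we may assume that their degree is positive in every coordinate in $J$. The set $Q$ of infinite concatenations of $\alpha$ and $\beta$ is a continuous image of $\{\alpha,\beta\}^\N$, so it is compact. Its points are $(J,w)$-paths and thus have dense orbits in $Y$. The restrictions of $Z(\alpha,w)$ and $Z(\beta,w)$ to $Y$ make $Q$ a horseshoe.

(c) Any two loops at $w$ with degrees in $\N^J$ now commute, since their two products have the same degree. Comparing with long initial loops of $x$, we see that each such loop is an initial segment of $x$. This gives uniqueness. In the row-finite case without sources, let $z\in Y\cap Z(w)$ and let $\lambda$ be an initial segment of $z$. The orbit of $x$ meets $Z(\lambda)$, so $\lambda$ extends to a loop at $w$ and is an initial segment of $x$. Hence $Y\cap Z(w)=\{x\}$.
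\end{proof}

\begin{prop}\label{dich}
Suppose that $\Lambda^0$ is finite. Then there are at most $2^k|\Lambda^0|$ tails. Each is locally minimal, and each has an isolated point or contains a horseshoe.
\end{prop}

\begin{proof}
By the pigeonhole principle, every boundary path has a shift that is a $(J,w)$-path for some $J$ and $w$. By Lemma \ref{rec}(a) there are at most $2^k|\Lambda^0|$ orbit closures, and every tail $Y$ is one of them. The points with orbit dense in $Y$ form the complement in $Y$ of finitely many closed sets. They therefore form an open set $O$, which is the smallest nonempty open invariant subset of $Y$. If $Y$ contains no horseshoe, then $O$ is a finite union of orbits by Lemma \ref{rec}(b) and (c). So $O$ is countable, and it has an isolated point by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Combine Proposition \ref{dich} with Corollary \ref{field}. For the last sentence, note that $K[H_Y]$ has a non-maximal prime exactly when $H_Y\ne0$.
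\end{proof}

Propositions \ref{lc}, \ref{prim} and \ref{dich} also settle the case of an arbitrary coefficient ring, which completes the description in \cite{Ng}.

\begin{cor}
Let $\Lambda^0$ be finite and let $R$ be a commutative ring. A prime $P(Y,\p)$ of $\KP_R(\Lambda)$ is locally closed if and only if $\p$ is. If $Y$ has an isolated point, then $P(Y,\p)$ is primitive if and only if $\p$ is maximal. Otherwise it is primitive if and only if $\Frac(R[H_Y]/\p)$ is a countably generated $R[H_Y]$-module.
\end{cor}

For instance, the Leavitt algebra $L_R(1,2)$ is primitive for $R=\Z$. Nguyen \cite{Ng} proved this for domains $R$ whose fraction field is obtained by inverting one element.

\begin{exam}\label{rose}
Let $\Lambda$ be the product of the rose with two petals and the rose with one petal. Then $\KP_K(\Lambda)=L_K(1,2)[t^{\pm1}]$. The only tail is $\partial\Lambda$; its period group is $0\times\Z$, and it has no isolated point. So the zero ideal is prime but is neither rational nor locally closed, and it is primitive exactly when $K$ is countable.

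This also bears on Exel's conjecture that each primitive ideal of a Steinberg algebra is the annihilator of a module induced from a simple isotropy module. Otero S\'anchez \cite{OS} disproved the conjecture, and asked whether it holds over fields of characteristic zero, and whether it holds when the radicals of the isotropy algebras are $T$-nilpotent. Taking $K=\mathbb Q$ here answers both questions in the negative. The isotropy groups are subgroups of $\Z^2$, so their group algebras have zero radical and finite-dimensional simple modules. A module induced from one of these is killed by a nonzero polynomial in $t$, and so is not faithful.
\end{exam}

For infinite $2$-graphs we need a necessary condition for primitivity. Call two arrows \emph{congruent} if they have the form $(x,n,y)$ and $(x,n+h,y)$ with $h\in H$.

\begin{lem}\label{infinite}
Suppose that $D$ is not a field. Let $m$ be a nonzero element of a faithful simple $B_\p$-module $M$, let $Q$ be its support, and let $x_0\in Q$. Then there is a compact set $\Omega\subseteq G|_V$ such that
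\[
\mathcal O=\{g_1\cdots g_n:\ n\ge0,\ r(g_1\cdots g_n)=x_0,\ g_i\in\Omega,\ s(g_i)\in Q\}
\]
meets infinitely many congruence classes.
\end{lem}

\begin{proof}
Let $f\in D$ be a nonzero nonunit. Since $M$ is simple and $fm\ne0$, we have $m=f\sum_if_i1_{U_i}m$ for some $f_i\in D$ and some compact open bisections $U_i$. Put $\Omega=\bigcup U_i$.

Let $M_0$ be the $F$-vector space $M/\sum_{W\not\ni x_0}1_WM$. An element of $M$ has nonzero image in $M_0$ exactly when $x_0$ lies in its support. For an arrow $g$ with range $x_0$, let $m_g\in M_0$ be the image of $1_Um$, where $U$ is a compact open bisection containing $g$. This does not depend on $U$. We have $m_{x_0}\ne0$, and $m_g=0$ if $s(g)\notin Q$. Congruent arrows give elements that differ by a unit $\bar u_h$. Finally,
\[
m_g=f\sum_if_i\,m_{gg_i},
\]
where the sum is over those $i$ for which $U_i$ contains an arrow $g_i$ with range $s(g)$.

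So $L=\sum_{g\in\mathcal O}Dm_g$ is a nonzero torsion-free $D$-module with $L=fL$. If $L$ were finitely generated, Nakayama's lemma would give $(1-ff')L=0$ for some $f'\in D$, and $f$ would be a unit.
\end{proof}

\begin{prop}\label{ranktwo}
Let $\Lambda$ be a row-finite $2$-graph without sources. If a prime $P(Y,\p)$ of $\KP_K(\Lambda)$ is primitive but not rational, then $Y$ contains a horseshoe.
\end{prop}

\begin{proof}
Here $H\ne0$, the ring $D$ is not a field, and $Y$ has no isolated point. By Lemma \ref{rec}, it suffices to find a point with dense orbit in $Y$ that passes through some vertex at a cofinal set of positions in $\N^2$. Call such a point \emph{recurrent}. A point with dense orbit is recurrent if it has an isotropy arrow whose degree has both coordinates positive. Points with dense orbit exist and lie in $Y^\circ$, so we are done if $H$ contains such a degree.

Otherwise, after exchanging the coordinates if necessary, $H$ contains some $(\alpha,-\beta)$ with $\alpha>0$ and $\beta\ge0$. Then there are paths $\mu,\nu$ with a common source and $d(\mu)-d(\nu)=(\alpha,-\beta)$ such that $V=Y\cap Z(s(\mu))$ is a nonempty subset of $Y^\circ$ and $\mu z=\nu z$ for all $z\in V$. Write $\sigma_1,\sigma_2$ for the two coordinate shifts. Applying $\sigma^{d(\mu)\vee d(\nu)}$ gives
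\begin{equation}\label{per}
\sigma_1^\alpha z=\sigma_2^\beta z
\end{equation}
for all $z\in V$, and hence for all shifts of such $z$.

Take $Q$, $x_0$, $\Omega$ and $\mathcal O$ as in Lemma \ref{infinite}, for this $V$. The set $Q'=\bigcup_{0\le i<\alpha}\sigma_1^iQ$ is compact, and its points have dense orbits by Proposition \ref{prim}(a). For $g\in\mathcal O$, choose $0\le i(g)<\alpha$ with $c(g)_1+i(g)\equiv0\pmod\alpha$, and put $x_g=\sigma_1^{i(g)}s(g)\in Q'$.

Suppose that $g$ and $g'=g\gamma$ lie in $\mathcal O$, with $\gamma\in\Omega$. Since $\Omega$ is compact, we have $\sigma^mx_g=\sigma^nx_{g'}$ with $m,n$ bounded independently of $g$ and $\gamma$, and with
\[
m_1-n_1=c(\gamma)_1-i(g)+i(g')\equiv0\pmod\alpha.
\]
Shift further so that $\alpha$ divides $m_1$ and $n_1$, and then use \eqref{per}. We obtain a constant $\ell$ such that
\begin{equation}\label{step}
\sigma_2^px_g=\sigma_2^qx_{g'}\quad\text{for some }p,q\le\ell.
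\end{equation}

Let $\Phi$ be the finite set of vertices $x((0,j))$ with $x\in Q'$ and $0\le j\le\ell$. For $x\in Q'$, let $\tau(x)$ be the least $j$ with $x((0,j))\notin\Phi$; thus $\ell<\tau(x)\le\infty$.

Suppose that $\tau(x)=\infty$ for some $x$. Then there is a vertex $w$ with $x((0,j))=w$ for infinitely many $j$. For these $j$, equation \eqref{per} gives $x((a\alpha,j-a\beta))=w$ whenever $a\ge0$ and $j\ge a\beta$. So $x$ is recurrent.

Suppose instead that $\tau$ is finite on $Q'$. Then it is locally constant, and so bounded. By \eqref{step}, the path $\sigma_2^{\tau(x_g)}x_g$ is the same for all $g\in\mathcal O$. By row-finiteness there are only finitely many $x_g$, and hence only finitely many $s(g)$. Since $\mathcal O$ meets infinitely many congruence classes, $H$ has infinite index in the isotropy group at $x_0$. That group therefore has rank two, and $x_0$ is recurrent.
\end{proof}

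\begin{proof}[Proof of Theorem \ref{main}(a)--(c)]
As $G_\Lambda$ is second countable, every tail has a dense orbit. Corollary \ref{field} gives (a), (b), the first assertion of (c), and the converse for uncountable $K$. The other three cases follow from Proposition \ref{dich}, Theorem \ref{rankone} and Proposition \ref{ranktwo}, respectively. The final statement of the theorem follows from (c) and Corollary \ref{field}.
\end{proof}

We finish with the construction for (d). The idea is to encode in a $2$-graph a machine that multiplies by every integer polynomial, each at bounded intervals, while using very little tape.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $f_1,f_2,\dots$ list the nonzero elements of the image of $\Z[t]$ in $K[t]$. Since $K$ is algebraic over its prime field, every nonzero polynomial in $K[t]$ divides some $f_j$.

\emph{The words.} Take an alphabet consisting of two letters $\triangleright,\triangleleft$ and the matrices
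\[
e_{11},\quad e_{12},\quad 1+e_{21},\quad 1-e_{21},\quad\operatorname{diag}(1,t)
\]
in $M_2(K[t])$. We read a word $v$ from left to right as a program for a head on a tape, each cell of which carries a copy of $K[t]^2$. Every letter scans the current cell. A matrix is applied to that cell, while $\triangleright$ and $\triangleleft$ apply the identity and then move the head one step right or left. Let $I(v)$ be the set of scanned cells, and let $A(v)$ be the resulting endomorphism of $(K[t]^2)^{\otimes I(v)}$. An occurrence of $v$ in a longer word $v'$ identifies $I(v)$ with a subset of $I(v')$.

By Horner's rule, for each $j$ there are matrix letters $A_1=e_{11},A_2,\dots,A_l=e_{12}$, with $l$ depending on $j$, such that $A_l\cdots A_1=f_je_{11}$. Define $v_0=e_{11}$ and
\[
v_j=v_{j-1}\,(A_1\triangleright v_{j-1}\,\triangleleft)\,(A_2\triangleright v_{j-1}\,\triangleleft)\cdots(A_l\triangleright v_{j-1}\,\triangleleft)\,v_{j-1}.
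\]
By induction, $v_j$ has length at least $2^j$, scans $j+1$ cells, and returns the head to its starting cell. Moreover
\[
A(v_j)=g_j\,e_{11}^{\otimes(j+1)},\qquad\text{where } g_0=1\text{ and } g_j=f_jg_{j-1}^{\,l+2}\ne0.
\]
Let $\mathcal L$ be the set of subwords of the $v_j$, including the empty word $\varnothing$. Each word in $\mathcal L$ extends within $\mathcal L$ on both sides. For $n\ge j$, the word $v_n$ consists of copies of $v_j$ separated by at most three letters. This has two consequences.
\begin{enumerate}
\item[(i)] Every sufficiently long $v\in\mathcal L$ contains $v_j$, and then $f_j$ divides $A(v)$.
\item[(ii)] If $v\in\mathcal L$ has length at most $2^j$, then $|I(v)|\le2j+8$.
\end{enumerate}

\emph{The graph.} Let $\Gamma$ have vertex set $\mathcal L$. A path of degree $(p,q)$ with range $v$ and source $v'$ is a factorization $v'=ava'$ with $|a|=p$ and $|a'|=q$, together with a labelling $I(v')\setminus I(v)\to\{1,2\}$. Paths are composed by combining their labellings. Unique factorization is immediate, and $\Gamma$ is a row-finite $2$-graph without sources.

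An infinite path of $\Gamma$ consists of a two-sided infinite word with all its subwords in $\mathcal L$, a finite (possibly empty) window in that word, and labels on the cells that are scanned by the word but not by the window. A shift enlarges the window and forgets the labels of the newly covered cells. Let $\Lambda=\Gamma\times\N$ be the product of $\Gamma$ with the rose with one petal. This is a $3$-graph with $G_\Lambda=G_\Gamma\times\Z$ and $\KP_K(\Lambda)=\KP_K(\Gamma)[t^{\pm1}]$.

\emph{There is no horseshoe.} Fix a compact set of arrows and an infinite path. Each of these arrows enlarges the window by a bounded amount and then shrinks it, assigning labels to the cells it uncovers. After $n$ steps the window therefore lies in a fixed subword of length $O(n)$, and the labels are unchanged outside the cells scanned by that subword. By (ii), the number of paths reached in $n$ steps is at most $O(n^2)\,2^{O(\log n)}$. A horseshoe would give $2^n$ of them.

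\emph{There is a primitive ideal that is not rational.} Work in the corner $\mathcal A$ of $\KP_K(\Lambda)$ at the vertex $\varnothing$. There the window is just a cut between two letters. For $v\in\mathcal L$ and labellings $\omega,\omega'$ of $I(v)$, let $\lambda^-(v,\omega)$ and $\lambda^+(v,\omega')$ be the corresponding paths of $\Gamma$ with range $\varnothing$ and source $v$, of degrees $(0,|v|)$ and $(|v|,0)$ respectively. Let $[v;\omega',\omega]$ be the characteristic function of $Z(\lambda^+(v,\omega'),\lambda^-(v,\omega))$. This bisection moves the cut across $v$ and replaces the labels $\omega$ by $\omega'$. For words of a fixed length, these bisections are nonempty and pairwise disjoint. Define
\[
b=\sum_{|v|=1}\sum_{\omega,\omega'}A(v)_{\omega'\omega}\,[v;\omega',\omega].
\]
Convolution sums over the intermediate labels, which is matrix multiplication. Hence
\[
b^n=\sum_{|v|=n}\sum_{\omega,\omega'}A(v)_{\omega'\omega}\,[v;\omega',\omega].
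\]
Since $A(v_j)\ne0$ for all $j$, the element $b$ is not nilpotent. By (i), for each $j$ some power of $b$ lies in $f_j\mathcal A$.

Grade $\mathcal A$ by the first coordinate of $c$, so that $b$ has degree one. A left inverse of $1-b$ would have the nonzero component $b^n$ in each degree $n\ge0$, which is impossible (a similar argument appears in \cite{OS}). So $1-b$ lies in a maximal left ideal, and there is a simple $\mathcal A$-module $M$ with an element $m\neq0$ such that $m=bm$. Then $m\in f_jM$ for all $j$, so no nonzero polynomial in $t$ annihilates $M$. Thus $t$ is a transcendental central element modulo the annihilator of $M$, and this primitive ideal is not rational. Lemma \ref{corner} transfers it to $\KP_K(\Lambda)$.

For $k>3$, take $\Gamma\times\N^{k-2}$. It has the same orbits, and its algebra maps onto $\KP_K(\Lambda)$.
\end{proof}

Two questions remain open.
\begin{enumerate}
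\item Over a countable field, which non-rational primes are primitive when $k\ge3$ and $\Lambda^0$ is infinite? By Theorem \ref{main}(d), a horseshoe is not necessary.
\item Does Proposition \ref{ranktwo} hold for all finitely aligned $2$-graphs?
\end{enumerate}

\end{document}
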